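# A short proof of the discrete homotopy hypothesis for *n*-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carranza and Kapulkin proved that the nerve functor from graphs to cubical sets becomes an equivalence once the $n$-equivalences are inverted. We give a short proof. An inverse functor is defined by a bar construction whose barycentric coordinates are integers between $0$ and $n+2$. A single natural zigzag shows that it is an inverse on both sides.

## 1. Introduction

Discrete homotopy theory [BKLW, BBLL] assigns homotopy groups $A_k(G,v)$ to a pointed graph. They are the homotopy groups of a cubical Kan complex $N_\infty G$, the nerve of $G$ [CK24]. A map of graphs, cubical sets or spaces is an *$n$-equivalence* if it is bijective on components and on homotopy groups of degree at most $n$ at every base point. We prove the following.

**Theorem.** *Let $n\ge 0$, and let $\mathcal K\subseteq\mathsf{cSet}$ be any full subcategory containing the Kan complexes. There is a functor $\Gamma\colon\mathcal K\to\mathsf{Graph}$ preserving $n$-equivalences such that $\Gamma N_\infty$ and $N_\infty\Gamma$ are connected to the identity functors of $\mathsf{Graph}$ and $\mathcal K$ by zigzags of natural $n$-equivalences. Consequently*
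$$N_\infty\colon \mathsf{Graph}\to\mathcal K$$
*induces an equivalence between the localizations at $n$-equivalences, both as categories and as $\infty$-categories.*

**Previous results.** The equivalence of localizations is the main theorem of Carranza and Kapulkin [CK26]. Their introduction states it for $\mathcal K=\mathsf{cSet}$. Their Theorem 4.5 states it for the category $\mathsf{cSet}_n$ of cubical sets whose $(n+1)$-coskeleton is Kan, which contains the Kan complexes. The case $n=1$ is due to Kapulkin and Mavinkurve [KM].

To our knowledge, [CK26] contains the only earlier proof for general $n$. That proof has four stages:

1. It develops skeletal pushouts and double mapping cylinders of graphs.
2. It builds graphs from semicubical sets by iterated cones, and finds their $n$-types by induction on cells.
3. It replaces arbitrary cubical sets by nonsingular ones.
4. It verifies Cisinski's approximation property by gluing an infinite sequence of graphs with growing cylinder lengths. This uses the model structures and fibration categories for $n$-types from [KM].

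Since then, Wille [W] has constructed Eilenberg–MacLane graphs. Eldridge, Ivanov, Xu, Yau and Zhang [EIXYZ] have proved the untruncated analogue for *directed* graphs, using edge directions to control homotopy colimits. The untruncated statement for undirected graphs is, as far as we know, open, and we do not address it.

**What is new.** The contribution is the proof, which needs none of the four stages and no result of [CK26] or [KM]. A cubical set is the homotopy colimit of its cubes. We replace each cube by the cube graph and form the homotopy colimit *in graphs*, by one explicit formula (Section 3). The resulting functor is defined on all cubical sets. When applied to the $1$-nerve of $G$, it comes with a natural map to $G$, so full faithfulness needs no separate construction. The natural zigzags also extend the theorem to arbitrary diagram categories (Section 6).

**Sources of the ideas.** A low-dimensional cube cannot cross a wide overlap of subgraphs. This observation underlies the Mayer–Vietoris sequences of [BCW, BGJW] and is central to [CK26]. Our coordinates are a discrete version of Milnor's join coordinates [M]; Wille [W] uses a Milnor-type construction for $K(\pi,1)$ graphs. Lemma 2 is a standard variant of Segal's argument for covers, and indexing strings by sets of integers is also due to Segal [S]. Resolving a presheaf by representables is standard; see [D].

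## 2. Background

### Graphs and nerves

A *graph* is a set with a reflexive symmetric relation $\sim$, and a graph map is a function preserving $\sim$. Let $I_r^k$ be the graph on $\{0,\dots,r\}^k$ in which $v\sim w$ if $\sum_i|v_i-w_i|\le1$. Put $Q^k=I_1^k$.

The cube category $\square$ is the subcategory of $\mathsf{Graph}$ on the objects $Q^k$ generated by three kinds of maps: inserting a constant coordinate, deleting a coordinate, and replacing two consecutive coordinates by their maximum or minimum. A *cubical set* is a presheaf on $\square$. We write $\square^k$ for the representables. Geometric realization $|{-}|$ is the colimit-preserving functor with $|\square^k|=[0,1]^k$.

The $r$-nerve of a graph is given by $(N_rG)_k=\mathsf{Graph}(I_r^k,G)$. The maps $I^1_{r+1}\to I^1_r$ that alternately collapse the first and the last edge give inclusions $N_1G\subseteq N_2G\subseteq\cdots$, with union $N_\infty G$. We write $N=N_1$.

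We use one result about graphs, which is also background in [CK26].

**(G)** *The cubical set $N_\infty G$ is Kan, its components and homotopy groups are naturally those of $G$, and $NG\to N_\infty G$ is a weak equivalence* [CK24, Theorems 4.1 and 4.6].

Thus a graph map $f$ is an $n$-equivalence if and only if $|Nf|$ is, and if and only if $|N_\infty f|$ is. A gap in the published proof of the last clause of (G) is pointed out and repaired in [EIXYZ]. The appendix gives a short independent proof of that clause.

### Standard topology

The $n$-equivalences satisfy two-out-of-three. We also use the following standard facts. For (T1) and (T2) see [C, §8.4], [DKLS] and [CK23]. For (T3) see [BK, Chapter XII]. The proof of (T4) is recalled in the appendix.

**(T1)** The space $|X|$ is a CW complex with one $k$-cell for each nondegenerate $k$-cube. Hence an inclusion $Y\subseteq X$ with $Y_k=X_k$ for all $k\le n+1$ is an $n$-equivalence.

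**(T2)** The right adjoint $\operatorname{Sing}$ of $|{-}|$ takes values in Kan complexes. The unit $X\to\operatorname{Sing}|X|$ and the counit $|\operatorname{Sing}Z|\to Z$ are weak equivalences.

**(T3)** Bousfield–Kan homotopy colimits preserve objectwise weak equivalences and commute with one another. The homotopy colimit of a diagram of sets is the classifying space of its category of elements.

**(T4)** For a cubical set $X$ there is a natural weak equivalence $\operatorname{hocolim}_k X_k\to|X|$, where the homotopy colimit is over $\square^{\mathrm{op}}$.

### Two elementary lemmas

For graph maps $f,g\colon G\to H$, write $f\sim g$ if $f(v)\sim g(v)$ for all $v$. *Homotopy* is the equivalence relation this generates. For example, $Q^k$ is contractible: set the coordinates to $0$ one at a time.

**Lemma 1.** *If $f$ and $g$ are homotopic graph maps, then $|Nf|$ and $|Ng|$ are homotopic.*

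*Proof.* We may assume $f\sim g$. For $u\colon Q^k\to G$, define $\bar u\colon Q^{k+1}\to H$ by $\bar u(v,0)=fu(v)$ and $\bar u(v,1)=gu(v)$. Then $\overline{u\varphi}=\bar u\circ(\varphi\times\mathrm{id})$ for every morphism $\varphi$ of $\square$. So the maps $[0,1]^k\times[0,1]\to|NH|$ given by the cubes $\bar u$ glue to the required homotopy. ∎

Fix a set $J$. From now on, a *diagram* $X$ consists of objects $X_S$, one for each finite nonempty $S\subseteq J$, together with functorial restriction maps
$$X_S\to X_R,\quad x\mapsto x|_R\qquad(\varnothing\ne R\subseteq S).$$
An *augmentation* $X\to Y$ is a family of maps $X_S\to Y$ commuting with restriction.

**Lemma 2.** *Let $X\to Y$ be an augmented diagram of cubical sets. For $y\in Y_k$, let $P_y$ be the poset of pairs $(S,x)$ with $x\in (X_S)_k$ mapping to $y$, ordered by $(R,x|_R)\le(S,x)$. If every $P_y$ has contractible classifying space $BP_y$, then $\operatorname{hocolim}_S|X_S|\to|Y|$ is a weak equivalence.*

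*Proof.* For each $k$, the map $\operatorname{hocolim}_S(X_S)_k=\coprod_{y\in Y_k}BP_y\to Y_k$ is a weak equivalence. By (T3), so is
$$\operatorname{hocolim}_S\operatorname{hocolim}_k(X_S)_k\;\cong\;\operatorname{hocolim}_k\operatorname{hocolim}_S(X_S)_k\longrightarrow\operatorname{hocolim}_kY_k .$$
Now apply the natural weak equivalence (T4) to each $X_S$ and to $Y$. ∎

## 3. Homotopy colimits of graphs

Fix $n\ge0$ and put $m=n+2$. A *weight* is a function $t\colon J\to\{0,\dots,m\}$ that attains the value $m$ and has finite support $\operatorname{supp}t=\{j:t_j>0\}$.

**Definition.** Let $D$ be a diagram of graphs. The vertices of the graph $T(D)$ are the pairs $(t,a)$, where $t$ is a weight and $a\in D_{\operatorname{supp}t}$. We put $(t,a)\sim(t',a')$ if
$$|t_j-t'_j|\le1\ \text{ for all } j,\qquad\text{and}\qquad a|_R\sim a'|_R\ \text{ for } R=\operatorname{supp}t\cap\operatorname{supp}t'.$$
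The first condition ensures that $R\neq\varnothing$, because $m\geq2$.

Let $U_S\subseteq T(D)$ be the induced subgraph on the vertices $(t,a)$ with $S\subseteq\operatorname{supp}t$. These subgraphs form a diagram under inclusion, augmented to $T(D)$. The graph maps
$$p_S\colon U_S\to D_S,\qquad (t,a)\mapsto a|_S,$$
form a map of diagrams. We obtain maps, natural in $D$,
$$|NT(D)|\xleftarrow{\ \alpha\ }\operatorname{hocolim}_S|NU_S|\xrightarrow{\ \beta\ }\operatorname{hocolim}_S|ND_S| .$$

**Proposition 3.** *The map $\alpha$ is an $n$-equivalence, and $\beta$ is a weak equivalence.*

*Proof.* **The map $\alpha$.** Let $Y=\bigcup_S NU_S\subseteq NT(D)$. For a cube $y\colon Q^k\to T(D)$, let $\sigma(y)$ be the intersection of the supports of the weights at its vertices. Then $y$ lies in $NU_S$ exactly when $S\subseteq\sigma(y)$. So for $y$ in $Y$, the poset $P_y$ has greatest element $(\sigma(y),y)$. By Lemma 2, $\operatorname{hocolim}_S|NU_S|\to|Y|$ is a weak equivalence.

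Now let $y\colon Q^k\to T(D)$ be any cube with $k\le n+1$. Choose $j$ such that the weight at $y(0,\dots,0)$ has $j$-th coordinate $m$. Every vertex of $Q^k$ is within distance $k$ of the origin. Hence the weight at every vertex of $y$ has $j$-th coordinate at least $m-k\ge1$, and $y$ lies in $NU_{\{j\}}\subseteq Y$. By (T1), the inclusion $Y\subseteq NT(D)$ is an $n$-equivalence. Therefore so is $\alpha$.

**The map $\beta$.** By Lemma 1 and (T3), it suffices to show that each $p_S$ is a homotopy equivalence of graphs. It has the section $i(a)=(m\mathbf 1_S,a)$, where $\mathbf 1_S$ is the indicator function of $S$.

To deform $U_S$ onto this section, raise the coordinates in $S$ to $m$, and then lower the others to $0$. Explicitly, for $(t,a)\in U_S$ and $s=0,\dots,2m$, put
$$t^s_j=\begin{cases}\min(t_j+s,\ m)& j\in S,\\ \min(t_j,\ 2m-s)& j\notin S,\end{cases}
\qquad\qquad h_s(t,a)=\bigl(t^s,\ a|_{\operatorname{supp}t^s}\bigr).$$
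For $s\le m$ no coordinate has decreased, and for $s\ge m$ the coordinates in $S$ equal $m$. So $t^s$ is a weight. Also $S\subseteq\operatorname{supp}t^s\subseteq\operatorname{supp}t$, so $h_s(t,a)$ is a well-defined vertex of $U_S$.

Changing either $t_j$ or $s$ by one changes $t_j^s$ by at most one. Since restrictions are functorial and preserve $\sim$, it follows that each $h_s$ is a graph map and that $h_s\sim h_{s+1}$. Finally, $h_0=\mathrm{id}$ and $h_{2m}=ip_S$. ∎

## 4. The inverse functor

Take $J=\mathbb Z$. Let $X$ be a cubical set, and let $\square/X$ be the category of its cubes $\square^d\to X$. For $S=\{s_0<\dots<s_q\}$, an *$S$-string* is a functor $c$ from the ordered set $S$ to $\square/X$. In other words, it is a sequence of cubical maps
$$\square^{d_0}\to\square^{d_1}\to\dots\to\square^{d_q}\to X$$
whose cubes are labelled $s_0,\dots,s_q$. Write $d(c)=d_0$, and put
$$C_S=\coprod_{S\text{-strings }c}\square^{d(c)},\qquad\qquad D_S=\coprod_{S\text{-strings }c}Q^{d(c)} .$$

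For $R\subseteq S$, the arrow $c(\min S)\to c(\min R)$ is given by a morphism of $\square$. Use this morphism to map the summand indexed by $c$ to the summand indexed by $c|_R$. This makes $C$ a diagram of cubical sets and $D$ a diagram of graphs, both functorial in $X$. Define
$$\Gamma X=T(D).$$

The cubes $c(\min S)\colon\square^{d(c)}\to X$ define an augmentation $C\to X$. The inclusion $\square\subseteq\mathsf{Graph}$ gives maps $\square^d\to NQ^d$, and hence a map of diagrams $\eta\colon C\to ND$. We obtain natural maps
$$\operatorname{hocolim}_S|ND_S|\xleftarrow{\ \gamma\ }\operatorname{hocolim}_S|C_S|\xrightarrow{\ \delta\ }|X| .$$

**Proposition 4.** *The maps $\gamma$ and $\delta$ are weak equivalences.*

*Proof.* **The map $\gamma$.** The functor $N$ preserves disjoint unions, because every $Q^k$ is connected. So $|\eta_S|$ is a disjoint union of maps $[0,1]^d\to|NQ^d|$. Each $|NQ^d|$ is contractible by Lemma 1, and (T3) applies.

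**The map $\delta$.** We use Lemma 2. Let $y\in X_k$. An element of $P_y$ is a triple $x=(S,c,\varphi)$, where $c$ is an $S$-string and $\varphi\colon y\to c(\min S)$ is an arrow of $\square/X$. In particular, $x_j=(\{j\},y,\mathrm{id})$ lies in $P_y$ for every $j\in\mathbb Z$.

Let $P\subseteq P_y$ be a finite subposet. Choose an integer $j$ smaller than every label occurring in $P$. For $x=(S,c,\varphi)\in P$, put
$$x^+=(\{j\}\cup S,\ c^+,\ \mathrm{id}),$$
where $c^+$ is the string $c$ preceded by the arrow $\varphi\colon y\to c(\min S)$. The map $x\mapsto x^+$ from $P$ to $P_y$ preserves order, and
$$x\le x^+\ge x_j .$$
Pointwise comparable maps of posets induce homotopic maps of classifying spaces. So the inclusion $BP\to BP_y$ is null-homotopic. Every map from a sphere to $BP_y$ factors through some such $BP$. Hence $BP_y$ is contractible. ∎

## 5. Proof of the theorem

Propositions 3 and 4 give a zigzag of $n$-equivalences, natural in $X$:
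$$|N\Gamma X|\xleftarrow{\alpha}\operatorname{hocolim}_S|NU_S|\xrightarrow{\beta}\operatorname{hocolim}_S|ND_S|\xleftarrow{\gamma}\operatorname{hocolim}_S|C_S|\xrightarrow{\delta}|X| .\tag{$*$}$$
By (G) and two-out-of-three, $\Gamma$ preserves $n$-equivalences. So does $N_\infty$, by (G).

**The composite $N_\infty\Gamma$.** Compose $\alpha$ with the weak equivalence $|N\Gamma X|\to|N_\infty\Gamma X|$. Apply $\operatorname{Sing}$ to the resulting zigzag, and attach the unit at both ends. By (T2), this gives a zigzag of natural $n$-equivalences
$$N_\infty\Gamma X\longrightarrow\operatorname{Sing}|N_\infty\Gamma X|\longleftarrow\cdots\longrightarrow\operatorname{Sing}|X|\longleftarrow X .$$
Every term other than $X$ is a Kan complex. So the zigzag lies in $\mathcal K$ whenever $X$ does.

**The composite $\Gamma N_\infty$.** Take $X=NG$. For each $S$-string $c$, the cube $c(\min S)$ is a graph map $Q^{d(c)}\to G$. These maps form an augmentation $e\colon D\to G$. Define
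$$\varepsilon\colon\Gamma NG\to G,\qquad\varepsilon(t,a)=e(a).$$
This is natural in $G$. It is a graph map: if $(t,a)\sim(t',a')$ and $R$ is the intersection of their supports, then
$$e(a)=e(a|_R)\sim e(a'|_R)=e(a').$$

Let $\bar e\colon\operatorname{hocolim}_S|ND_S|\to|NG|$ be the map induced by $e$. The composite $Ne\circ\eta$ is the augmentation of $C$, and $\varepsilon$ agrees with $e\circ p_S$ on $U_S$. Therefore
$$\bar e\circ\gamma=\delta\qquad\text{and}\qquad|N\varepsilon|\circ\alpha=\bar e\circ\beta .$$
The first equation shows that $\bar e$ is a weak equivalence. The second then shows that $\varepsilon$ is an $n$-equivalence. Applying $\Gamma$ to the weak equivalence $NG\to N_\infty G$, we obtain natural $n$-equivalences
$$G\xleftarrow{\ \varepsilon\ }\Gamma NG\longrightarrow\Gamma N_\infty G .$$

Functors preserving $n$-equivalences descend to the localizations, whether ordinary or $\infty$-categorical, and natural $n$-equivalences become invertible there. Hence $N_\infty$ and $\Gamma$ induce mutually inverse equivalences. ∎

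## 6. Two consequences

**Diagram categories.** Let $\mathcal I$ be any small category. The functors and zigzags of the theorem can be applied objectwise. Hence $N_\infty\colon\mathsf{Graph}^{\mathcal I}\to\mathsf{cSet}^{\mathcal I}$ becomes an equivalence after inverting the objectwise $n$-equivalences.

**Simplicial complexes.** Let $K$ be a simplicial complex with vertex set $J$. Let $D_S$ be a point if $S\in K$, and empty otherwise. Then $\operatorname{hocolim}_S|ND_S|$ is the barycentric subdivision of $K$. By Proposition 3, the $n$-type of $K$ is realized by the graph with vertex set
$$\{\,t\in\{0,\dots,n+2\}^J:\ \max t=n+2,\ \operatorname{supp}t\in K\,\},$$
in which $t\sim t'$ if $\|t-t'\|_\infty\le1$. For $n=2$ and the six-vertex projective plane, this graph has $6+15\cdot7+10\cdot37=481$ vertices. The graph in [CK26, §5] has $1801$.

## Appendix. Proofs of two background facts

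Both facts are known, and are proved here for convenience.

**Proof of (T4).** We have $\operatorname{hocolim}_kX_k=B(\square/X)$. Both $B(\square/{-})$ and $|{-}|$ preserve colimits and send monomorphisms to inclusions of subcomplexes.

Evaluation at $(1,\dots,1)$ is a functor from $\square/\square^k$ to the poset $\{0<1\}^k$, whose classifying space is $[0,1]^k$. The resulting maps are natural in $\square^k$, so they extend by colimits to a natural map $B(\square/X)\to|X|$. For $X=\square^k$, both spaces are contractible. The general case follows by induction over skeleta, using the gluing lemma, and then by passing to the union. ∎

**Proof that $N_1G\to N_\infty G$ is a weak equivalence.** By compactness, it suffices to treat $N_1G\to N_rG$ for finite $r$. We use the usual double complex argument. Lemma 1 holds for $N_r$ with the same proof, on setting $\bar u(v,i)=gu(v)$ for all $i>0$.

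Let $G^L$ be the graph of maps $L\to G$, with the relation $\sim$ of Section 2. If $L$ is contractible, as every $I_r^k$ is, then the inclusion of constant maps $G\to G^L$ is a homotopy equivalence: precompose with a contraction of $L$.

Consider the bicubical set
$$E^r_{p,q}=N_1\bigl(G^{I_r^q}\bigr)_p=N_r\bigl(G^{Q^p}\bigr)_q .$$
The inclusions of constant maps and the inclusion $N_1\subseteq N_r$ give a commutative diagram of bicubical sets
$$\begin{array}{ccccc}
(N_1G)_p&\longrightarrow&E^1_{p,q}&\longleftarrow&(N_1G)_q\\
\Vert&&\downarrow&&\downarrow\\
(N_1G)_p&\longrightarrow&E^r_{p,q}&\longleftarrow&(N_rG)_q .
\end{array}$$
The left horizontal maps are weak equivalences of cubical sets for each fixed $q$, and the right horizontal maps are weak equivalences for each fixed $p$. By (T3) and (T4), all four become weak equivalences under $\operatorname{hocolim}_{p,q}$. By two-out-of-three, so does the right vertical map.

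That map becomes the product of $B\square$ with $\operatorname{hocolim}_q(N_1G)_q\to\operatorname{hocolim}_q(N_rG)_q$. The space $B\square$ is contractible because $\square$ has a terminal object. Now (T4) finishes the proof. ∎
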